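\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2.3cm]{geometry}

\newcommand{\dm}{{\dot\mu}}
\newcommand{\dn}{{\dot\nu}}
\newcommand{\del}{\partial}
\newcommand{\cL}{{\cal L}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\cW}{{\cal W}}
\newcommand{\Xs}{\slashed{X}}
\newcommand{\xis}{\slashed{\xi}}
\newcommand{\tQ}{\tilde Q}
\newcommand{\tu}{\tilde u}
\newcommand{\tz}{\tilde\zeta}

\begin{document}

\begin{center}
{\LARGE\bf Supersymmetric Action for D$p$-Brane\\[2mm]
in Large RR $(p-1)$-Form Background}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip .3in

\begin{abstract}
We construct the complete low energy action, including fermions, for a
D$p$-brane in a large constant RR $(p-1)$-form background, for every
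$2\le p\le 9$. It is polynomial in the fields and quadratic in the fermions.
It has 32 supersymmetries, is gauge invariant under $U(1)$ and
volume-preserving diffeomorphisms, and respects T-duality. We also give the
Seiberg-Witten map to all orders, and use it to show that the theory is
classically equivalent to a scaling limit of the $\kappa$-symmetric D-brane
action. The same method gives the action at finite values of the scaling
parameter.
\end{abstract}

\section{Introduction}
\label{sec:intro}

For slowly varying fields, a single D-brane is governed by the DBI action
\cite{Leigh}. Together with the Wess-Zumino term, it has a
$\kappa$-symmetric extension to superspace \cite{CGNSW,BT,APS}. In a large
background field, other variables are often better adapted to the dynamics.
A large NS-NS $B$-field leads to a noncommutative gauge theory
\cite{ChuHo,SW}. A large $C$-field on an M5-brane leads to a gauge theory of
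volume-preserving diffeomorphisms (VPD) \cite{M51,M52}, whose reduction on a
circle describes a D4-brane in a large RR 3-form background \cite{HoYeh}.
Ho and Ma \cite{HoMa} used T-duality to extend the bosonic part of this
action to a D$p$-brane in a large RR $(p-1)$-form background, where the VPD
is generated by a $(p-1)$-bracket.

They left open the fermionic sector and the Seiberg-Witten map. The
supersymmetric action is known for $p=4$ from the work of Ma and Yeh
\cite{MaYeh}, and hence for smaller $p$ by dimensional reduction. This route
starts from the M5-brane and does not reach $p\ge5$. The fermionic sector
for general $p$ is listed as unknown in the review \cite{HoMatsuo}, and the
later developments \cite{MaSW,MaBracket,MaReview} concern the bosons. The
Seiberg-Witten map was obtained in Ref.~\cite{MaSW} for the gauge sector, to
first order in the inverse background. An all-order map is known for the
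M5-brane \cite{CFHT}.

In this paper we solve both problems for all $2\le p\le9$. The resulting
theory has the following properties.
\begin{enumerate}
\item Its Lagrangian is polynomial, with no terms beyond second order in the
fermions. The bosonic part is that of Ref.~\cite{HoMa}, with one definition
made precise in Sec.~\ref{sec:content}.
\item It has the gauge symmetries $U(1)$ and VPD, and a global $Spin(8)$
symmetry which mixes the VPD gauge potential with the transverse scalars.
\item It has 32 supersymmetries, of which the vacuum preserves 16. It can be
viewed as a two-dimensional ${\cal N}=(8,8)$ gauge theory of VPD in $p-1$
dimensions.
\item T-duality relates the theories for neighbouring $p$, fermions
included.
\item An exact Seiberg-Witten map identifies it with a scaling limit of the
$\kappa$-symmetric D$p$-brane action.
\end{enumerate}
The Lagrangian is given in eq.~(\ref{L}) and the supersymmetry
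transformations in eqs.~(\ref{susyX})--(\ref{shift}). The extension away
from the scaling limit is eq.~(\ref{Lc}). All statements are classical.

The scaling limit in question is \cite{HoYeh,HoMa}
\begin{equation}
\ell_s\sim\varepsilon^{1/2},\qquad g_s\sim\varepsilon^{-1/2},\qquad
g_{\alpha\beta}\sim1,\qquad g_{\dm\dn}\sim\varepsilon,\qquad
C_{2\cdots p}\sim 1,\qquad \varepsilon\to0,
\label{limit}
\end{equation}
with $\alpha,\beta=0,1$ and $\dm,\dn=2,\dots,p$. As noted in
Ref.~\cite{HoYeh}, it is accompanied by an NS-NS field
$B_{01}\sim\varepsilon^{-1}$. With $B_{01}$ at its critical value, this is
the limit of noncommutative open strings and nonrelativistic string theory
\cite{SST,GMMS,GO}. The corresponding limit of the bosonic DBI action, in
ordinary variables, is given in Refs.~\cite{GYY,ESY}. It differs from the
limit of Ref.~\cite{GPRV}, in which the super D$p$-brane becomes a free
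theory. Our use of VPD is close in spirit to the light-cone description of
branes \cite{BSTT,MMMM}, to the comparison of the Nambu bracket model with
the M5-brane in Ref.~\cite{BandosT}, and to the string fluid of
Ref.~\cite{GHY}.

\section{Gauge Symmetry}
\label{sec:gauge}

The world-volume coordinates are $x^\alpha$ and $y^\dm$, and the index $A$
runs over both sets. We write
\begin{equation}
n\equiv p-1,\qquad \sigma\equiv(-1)^p,\qquad
x^\pm\equiv\tfrac12(x^0\pm x^1),\qquad \del_\pm=\del_0\pm\del_1,
\end{equation}
and $\delta_A^\pm\equiv\del_Ax^\pm$. The RR background defines the volume
form $d^ny/g$ and the bracket
$\{f_1,\dots,f_n\}\,d^ny=df_1\wedge\cdots\wedge df_n$. In
Secs.~\ref{sec:gauge} and \ref{sec:lag}, differential forms are restricted
to the $y$-space at fixed $x$. Our bosonic fields are $g$ times those of
Ref.~\cite{HoMa}, so that $g$ occurs only in front of the action,
\begin{equation}
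S=\frac1{g^2}\int d^2x\,d^ny\;\cL .
\end{equation}

We combine the VPD gauge potential $b^\dm$ and the $9-p$ transverse scalars
into eight fields
\begin{equation}
X^M=(X^\dm,X^I),\qquad X^\dm=y^\dm+b^\dm,\qquad M=2,\dots,9 .
\end{equation}
The $U(1)$ potential is $a_A$, with $F_{AB}=\del_Aa_B-\del_Ba_A$. As in
Refs.~\cite{HoYeh,MaYeh}, we keep $B_\alpha^\dm$ as an independent auxiliary
field. It defines the vector fields
\begin{equation}
e_\pm\equiv\del_\pm-B_\pm^\dm\del_\dm,\qquad \cD_\pm\Phi\equiv e_\pm(\Phi).
\end{equation}

Let $\gamma^M$ be real symmetric $16\times16$ matrices with
$\{\gamma^M,\gamma^N\}=2\delta^{MN}$, and let $\gamma_*$ be the chirality
matrix. The fermions are two real anticommuting spinors with
\begin{equation}
\gamma_*\chi=\chi,\qquad \gamma_*\psi=\sigma\psi .
\end{equation}
We omit the transposition sign on spinors standing on the left, and write
$\Xs=\gamma^MX^M$. The triality identity of $Spin(8)$ (see e.g.\
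Ref.~\cite{GSW}) reads, in terms of the $8\times8$ blocks,
\begin{equation}
\gamma^M_{a\dot a}\gamma^M_{b\dot b}+\gamma^M_{b\dot a}\gamma^M_{a\dot b}
=2\delta_{ab}\delta_{\dot a\dot b}.
\label{triality}
\end{equation}

The gauge transformations, with $\del_\dm\kappa^\dm=0$, are
\begin{align}
\delta\Phi&=\kappa^\dn\del_\dn\Phi\qquad(\Phi=X^M,\psi,\chi),\\
\delta a_A&=\del_A\lambda+\kappa^\dn\del_\dn a_A+a_\dn\del_A\kappa^\dn,\\
\delta B_\alpha^\dm&=\del_\alpha\kappa^\dm+\kappa^\dn\del_\dn B_\alpha^\dm
-B_\alpha^\dn\del_\dn\kappa^\dm .
\end{align}
Apart from $\del_A\lambda$, these are the Lie derivatives along $\kappa$ of
the scalars $\Phi$, the one-form $a$ and the vectors $e_\alpha$. Hence
\begin{equation}
E_{AB}\equiv\del_AX^M\del_BX^M+F_{AB}
\end{equation}
is a tensor. We write $E(v,v')=v^Av'^BE_{AB}$, and denote the $n\times n$
block $E_{\dm\dn}$ by $E_\perp$. Both $E(e_-,e_+)$ and $\det E_\perp$ are
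$U(1)$-invariant and transform like $\Phi$ under VPD.

The brackets needed below are contained in the closed, matrix-valued form
\begin{equation}
\Omega\equiv e^{F}\wedge e^{d\Xs},\qquad
e^{d\Xs}=\sum_k\frac1{k!}\gamma_{M_1\cdots M_k}\,
dX^{M_1}\wedge\cdots\wedge dX^{M_k}.
\label{Omega}
\end{equation}
Let $\Omega_q$ be its part of degree $q$. We define matrices $\rho$,
$\rho^\dm$ and $\rho^{\dm\dn}=-\rho^{\dn\dm}$ by
\begin{equation}
\Omega_n=\rho\,d^ny,\qquad
\Omega_{n-1}\wedge dy^\dm=\rho^\dm d^ny,\qquad
\Omega_{n-2}\wedge dy^\dm\wedge dy^\dn=\rho^{\dm\dn}d^ny .
\end{equation}
Since $d\Omega=0$, we have $\del_\dm\rho^\dm=0$ and
$\del_\dm\rho^{\dm\dn}=0$. Two further properties of $\Omega$ will be
responsible for supersymmetry.

The first is
\begin{equation}
\rho^T\rho=(\det E_\perp)\,{\bf 1},
\label{square}
\end{equation}
a Euclidean version of the identity behind $\kappa$-symmetry \cite{APS}.
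Both sides are polynomial and transform in the same way under $GL(n)$. It
therefore suffices to take $\del_\dm X^M\del_\dn X^M=\delta_{\dm\dn}$, with
$F$ block diagonal with skew eigenvalues $f_j$. The matrices $\del_\dm\Xs$
are then Clifford generators $\hat\gamma_1,\dots,\hat\gamma_n$, and
$\rho=\prod_j(f_j+\hat\gamma_{2j-1}\hat\gamma_{2j})$, times $\hat\gamma_n$
if $n$ is odd. Thus $\rho^T\rho=\prod_j(1+f_j^2)=\det E_\perp$.

The second concerns a variation of the form
\begin{equation}
\delta X^M=\xi^M,\qquad \delta a_\dm=-\xi^M\del_\dm X^M+k_\dm ,
\label{genvar}
\end{equation}
for which $\delta F=dX^M\wedge d\xi^M+dk$. The product rule
$\gamma_{M_1\cdots M_k}\gamma_N=\gamma_{M_1\cdots M_kN}
+k\,\gamma_{[M_1\cdots M_{k-1}}\delta_{M_k]N}$ gives
\begin{equation}
e^{d\Xs}\wedge d\xis=\delta e^{d\Xs}+e^{d\Xs}\wedge dX^M\wedge d\xi^M .
\end{equation}
The last term is supplied by $\delta F$, so that
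$\delta\Omega=\Omega\wedge(d\xis+dk)$. In particular,
\begin{equation}
\delta\rho=\rho^\dm\del_\dm\xis,\qquad
\delta\rho^\dn=\rho^{\dm\dn}\del_\dm\xis\qquad\mbox{when }k=0 .
\label{drho}
\end{equation}
Up to a $U(1)$ transformation, the Lie derivative along $e_-$ is also of the
form (\ref{genvar}), with $\xi^M=\cD_-X^M$ and $k_\dn=E(e_-,\del_\dn)$. As
$\rho$ is a density, it follows that
\begin{equation}
\cD_-\rho=(\del_\dm B_-^\dm)\rho+\rho^\dm\del_\dm\cD_-\Xs
+\rho^{\dm\dn}\del_\dm E(e_-,\del_\dn).
\label{Drho}
\end{equation}

\section{Lagrangian from Supersymmetry}
\label{sec:lag}

We first state the Lagrangian and its supersymmetry, and then verify them.
The Lagrangian is
\begin{equation}
\boxed{\;\cL=\frac12E(e_-,e_+)-\frac12\det E_\perp
+\frac i2\psi\cD_+\psi+\frac i2\chi\cD_-\chi+\cY,\qquad
\cY\equiv i\chi\rho^\dm\del_\dm\psi .\;}
\label{L}
\end{equation}
In terms of the $(p-1)$-bracket, the Yukawa coupling is
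\begin{equation}
\cY=i\!\!\sum_{k+2m=p-2}\frac1{k!\,m!}\,\chi\gamma_{M_1\cdots M_k}
\{X^{M_1},\dots,X^{M_k},a_{\dn_1},y^{\dn_1},\dots,a_{\dn_m},y^{\dn_m},\psi\}.
\label{Yuk}
\end{equation}
Every term of $\cL$ is $U(1)$-invariant, VPD-covariant and
$Spin(8)$-invariant. Varying $B_+^\dn$ changes $\cL$ by
$-\frac12\delta B_+^\dn\,\cC_\dn$, and varying $B_-^\dn$ changes it by
$-\frac12\delta B_-^\dn\,\tilde\cC_\dn$, where
\begin{equation}
\cC_\dn\equiv E(e_-,\del_\dn)+i\psi\del_\dn\psi,\qquad
\tilde\cC_\dn\equiv E(\del_\dn,e_+)+i\chi\del_\dn\chi .
\label{constraints}
\end{equation}

Let $\zeta$ and $\tz$ be constant anticommuting spinors, with chirality
opposite to that of $\psi$ and $\chi$, respectively. Put
$\xi^M=i\zeta\gamma^M\psi$ and $\tilde\xi^M=i\tz\gamma^M\chi$. The action is
invariant under
\begin{align}
\delta X^M&=\xi^M+\tilde\xi^M,\label{susyX}\\
\delta\psi&=-\cD_-\Xs\,\zeta+\sigma\rho^T\tz,\qquad\quad
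\delta\chi=-\cD_+\Xs\,\tz+\rho\,\zeta,\label{susyF}\\
\delta a_A&=(\tilde\xi^M-\xi^M)\del_AX^M
+i\delta_A^-\,\psi\,\delta\psi-i\delta_A^+\,\chi\,\delta\chi,\label{susya}\\
\delta B_+^\dn&=-2i\,\del_\dm\chi\,\rho^{\dm\dn}\zeta,\qquad\qquad
\delta B_-^\dn=2i\sigma\,\del_\dm\psi\,(\rho^{\dm\dn})^T\tz .\label{susyB}
\end{align}
It is also invariant under the shifts by constant spinors $\psi_0,\chi_0$,
\begin{equation}
\delta\psi=\psi_0,\qquad\delta\chi=\chi_0,\qquad
\delta a_-=i\psi_0\psi,\qquad\delta a_+=-i\chi_0\chi .
\label{shift}
\end{equation}
Together these are $8+8+16=32$ supersymmetries.

\subsection{Invariance of the action}

Set $\tz=0$, and for the moment hold $B_\pm$ fixed. The part
$\delta X^M=\xi^M$, $\delta a_A=-\xi^M\del_AX^M$ of the transformation gives
$\delta E_{AB}=2\del_AX^M\del_B\xi^M$. The last two terms of (\ref{susya})
add $-i\cD_-(\chi\delta\chi)-i\cD_+(\psi\delta\psi)$ to $E(e_-,e_+)$. The
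kinetic terms therefore vary as
\begin{align}
\delta\big[\tfrac12E(e_-,e_+)\big]&=i\zeta\,(\cD_-\Xs)\,\cD_+\psi
-\tfrac i2\cD_-(\chi\delta\chi)-\tfrac i2\cD_+(\psi\delta\psi),\label{v1}\\
\delta\big[\tfrac i2\psi\cD_+\psi\big]&=-i\zeta\,(\cD_-\Xs)\,\cD_+\psi
+\tfrac i2\cD_+(\psi\delta\psi),\label{v2}\\
\delta\big[\tfrac i2\chi\cD_-\chi\big]&=i\chi(\cD_-\rho)\zeta
-\tfrac i2\cD_-(\chi\delta\chi).\label{v3}
\end{align}

For the potential, it is enough by linearity to take $\zeta=\vartheta u$,
with $\vartheta$ a Grassmann number and $u$ a commuting unit spinor. Then
(\ref{triality}) implies $\xis u=i\vartheta\psi$. By (\ref{square}) we have
$\det E_\perp=|\rho u|^2$, and (\ref{drho}) gives
\begin{equation}
\delta\big[-\tfrac12\det E_\perp\big]
=-(\rho u)^T\rho^\dm\del_\dm\xis\,u
=-i\zeta\rho^T\rho^\dm\del_\dm\psi .
\label{v4}
\end{equation}

The variation of $\cY$ has three parts, from $\chi$, $\psi$ and $\rho^\dm$.
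The third is the only term cubic in the fermions. By (\ref{drho}) it equals
$i\chi\rho^{\dm\dn}\gamma^M\del_\dn\psi\,(i\zeta\gamma^M\del_\dm\psi)$.
After antisymmetrization in $\dm\dn$, the product
$\del_\dm\psi_b\,\del_\dn\psi_a$ is symmetric in $ab$, so (\ref{triality})
applies again. We obtain
\begin{equation}
\delta\cY=i\zeta\rho^T\rho^\dm\del_\dm\psi
-i\chi\rho^\dm(\del_\dm\cD_-\Xs)\zeta
+i\chi\rho^{\dm\dn}\zeta\;\del_\dm(i\psi\del_\dn\psi).
\label{v5}
\end{equation}

We add (\ref{v1})--(\ref{v5}) and substitute (\ref{Drho}) for $\cD_-\rho$.
What remains is
\begin{equation}
-i\cD_-(\chi\rho\zeta)+i(\del_\dm B_-^\dm)\,\chi\rho\zeta
+i\chi\rho^{\dm\dn}\zeta\;\del_\dm\cC_\dn .
\end{equation}
The bosonic term from (\ref{Drho}) and the cubic term from (\ref{v5}) have
combined into the function $\cC_\dn$ of (\ref{constraints}). Finally, the
variation (\ref{susyB}) of $B_+$ contributes
$i\del_\dm\chi\,\rho^{\dm\dn}\zeta\,\cC_\dn$. Since
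$\del_\dm\rho^{\dm\dn}=0$, the total is
\begin{equation}
\delta\cL=-i\del_-(\chi\rho\zeta)
+i\del_\dm\big(B_-^\dm\,\chi\rho\zeta+\chi\rho^{\dm\dn}\zeta\;\cC_\dn\big).
\end{equation}
No equation of motion was used, and the argument does not depend on which
chirality $\psi$ has.

The $\tz$-transformations follow from a reflection. Under $F\to-F$ we have
$\Omega_q\to(-1)^{q(q-1)/2}\Omega_q^T$. With $s=(-1)^{(n-1)(n-2)/2}$, this
means
\begin{equation}
\rho\to\sigma s\,\rho^T,\qquad\rho^\dm\to s\,(\rho^\dm)^T,\qquad
\rho^{\dm\dn}\to-\sigma s\,(\rho^{\dm\dn})^T .
\end{equation}
Hence the substitution
\begin{equation}
x^+\leftrightarrow x^-,\qquad B_+\leftrightarrow B_-,\qquad a\to-a,\qquad
\psi\to\chi,\qquad\chi\to s\psi
\label{mirror}
\end{equation}
preserves the form of (\ref{L}) up to a total derivative. It turns the
$\zeta$-terms of (\ref{susyX})--(\ref{susyB}) into the $\tz$-terms.

Under (\ref{shift}), the variations of the fermion kinetic terms cancel
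those due to $\delta a_\pm$. This leaves
$\delta\cL=i\del_\dm(\chi_0\rho^\dm\psi)$, and the invariance under all 32
supersymmetries is established.

\subsection{Supersymmetry algebra}

We compute the algebra on $X^M,\psi,\chi$ and $a_\dm$. The other fields are
not dynamical. The equations of motion of $B_\pm$, $a_\pm$ and the fermions
are
\begin{equation}
\cC_\dn=\tilde\cC_\dn=0,\qquad\del_\dm B_\pm^\dm=0,\qquad
\cD_-\chi+\rho^\dm\del_\dm\psi=0,\qquad
\cD_+\psi+(\rho^\dm)^T\del_\dm\chi=0,
\label{eom}
\end{equation}
and $\approx$ denotes equality when they hold. Write $\delta=\vartheta Q$
for $\zeta=\vartheta u$, and $\delta=\vartheta\tQ$ for $\tz=\vartheta\tu$,
with commuting unit spinors $u,\tu$. From (\ref{triality}) and (\ref{drho}),
\begin{gather}
Q^2X^M=-i\cD_-X^M,\qquad Q^2\psi=-i\cD_-\psi,\qquad
Q^2\chi=i\rho^\dm\del_\dm\psi\approx-i\cD_-\chi,\\
Q^2a_\dm=i\cD_-X^M\del_\dm X^M-\psi\del_\dm\psi\approx-iF(e_-,\del_\dm).
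\end{gather}
Thus $iQ^2$ is the Lie derivative along $e_-$, up to a $U(1)$
transformation. On shell, this is a translation combined with a VPD. By
(\ref{mirror}), $i\tQ^2$ is likewise the Lie derivative along $e_+$.

For the mixed anticommutator we need
\begin{align}
\gamma^M\rho+\sigma\rho\gamma^M&=2\sigma\rho^\dm\del_\dm X^M,\label{c1}\\
\gamma^M\rho^\dm-\sigma\rho^\dm\gamma^M
&=2\sigma\rho^{\dm\dn}\del_\dn X^M,\label{c2}\\
(\del_\dm\Xs)\rho-\sigma\rho\,\del_\dm\Xs&=2\sigma\rho^\dn F_{\dn\dm}.
\label{c3}
\end{align}
The first two are the cases $q=n$ and $q=n-1$ of the Clifford contraction
$\gamma^M\Omega_q-(-1)^q\Omega_q\gamma^M=2dX^M\wedge\Omega_{q-1}$. The third
is the interior product of $\del_\dm$ with $\Omega_{n+1}=0$. Define the
divergenceless vector
\begin{equation}
\kappa^\dm\equiv2i\sigma\,\tu\rho^\dm u .
\end{equation}
Since $Q\tQ X^M=i\tu\gamma^M\rho u$ and $\tQ QX^M=i\sigma\tu\rho\gamma^Mu$,
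eqs.~(\ref{c1}) and (\ref{c3}) give
\begin{equation}
\{Q,\tQ\}X^M=\kappa^\dm\del_\dm X^M,\qquad
\{Q,\tQ\}a_\dm=\kappa^\dn F_{\dn\dm}+\del_\dm(QX^M\,\tQ X^M).
\end{equation}
On $\psi$, with $v^\dm\equiv(\rho^\dm)^T\tu$, we find
\begin{align}
Q\tQ\psi&=i\sigma(u\gamma^M\del_\dm\psi)\,\gamma^Mv^\dm,\\
\tQ Q\psi&=-i(\tu\gamma^M\cD_-\chi)\,\gamma^Mu
-2i\sigma(\tu\rho^{\dm\dn}\del_\dm\psi)\,\del_\dn\Xs\,u
\approx i\sigma(v^\dm\gamma^M\del_\dm\psi)\,\gamma^Mu,
\end{align}
where the last step uses (\ref{eom}) and (\ref{c2}). By (\ref{triality}) the
sum is $\kappa^\dm\del_\dm\psi$. The result for $\chi$ follows by
reflection. So $\{Q,\tQ\}$ is a gauge transformation. Polarizing in $u$ and
$\tu$, we obtain the ${\cal N}=(8,8)$ algebra, closed on shell up to gauge
transformations. The anticommutator of $Q$ or $\tQ$ with a shift
(\ref{shift}) is a constant translation of $X^M$, up to a $U(1)$
transformation.

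In the vacuum, $X^\dm=y^\dm$, the other fields vanish, and
$\rho=\rho_0\equiv\gamma_{2\cdots p}$. The 16 combinations with
$\chi_0=-\rho_0\zeta$ and $\psi_0=-\sigma\rho_0^T\tz$ are unbroken. The
remaining 16 are realized nonlinearly, as expected for a BPS brane.

\subsection{T-duality}

Following Ref.~\cite{HoMa}, we set $X^{\dm=p}=y^p$, take the other fields to
be independent of $y^p$, and identify $a_p$ with a new transverse scalar
$\phi$. Primes will denote quantities of the D$(p-1)$-brane, with
$X'^{M=p}=\phi$. Then $F=F'+d\phi\wedge dy^p$ and $\cD_\pm X^{\dm=p}=-B_\pm^p$,
so
\begin{equation}
E(e_-,e_+)=E'(e_-,e_+)+(B_-^p-\cD_-\phi)(B_+^p+\cD_+\phi).
\label{T1}
\end{equation}
The fields $B_\pm^p$ occur nowhere else, and their equations of motion
remove the last term.

Let $\Omega''$ be the form (\ref{Omega}) built from $F'$ and the seven
scalars with $M\ne p$. We have $\Omega'=\Omega''\wedge(1+\gamma_pd\phi)$ and
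\begin{equation}
\Omega=\Omega''\wedge(1+d\phi\wedge dy^p)\wedge(1+\gamma_pdy^p)
=\Omega''+\Omega'\gamma_p\wedge dy^p .
\end{equation}
Therefore $\rho=\rho'\gamma_p$, and $\rho^\dm=-\rho'^\dm\gamma_p$ for
$\dm\ne p$. The first relation gives $\det E_\perp=\det E'_\perp$. The
second gives $\cY=\cY'$ if
\begin{equation}
\psi'=-\gamma_p\psi,\qquad\chi'=\chi .
\end{equation}
The fermion kinetic terms are unchanged by this redefinition, so $\cL$
reduces to $\cL'$. The chirality of one fermion is reversed, as it should be
when IIA and IIB are exchanged.

\subsection{Comparison with the bosonic action}
\label{sec:content}

The antisymmetrized products of $\gamma^M$ are orthogonal under the trace.
Taking the trace of (\ref{square}), we find
\begin{equation}
\det E_\perp=\sum_{k+2m=p-1}\frac1{k!\,(m!)^2}
\{X^{M_1},\dots,X^{M_k},a_{\dn_1},y^{\dn_1},\dots,a_{\dn_m},y^{\dn_m}\}^2 .
\end{equation}
Splitting $M$ into $(\dm,I)$ shows that $-\frac12\det E_\perp$ is the sum of
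squared brackets called $\cL_2$ in Ref.~\cite{HoMa}.

Without fermions, the equations $\cC_\dn=\tilde\cC_\dn=0$ are those which
define $\hat B_\alpha{}^\dm$ in that paper. With
$V_\dn{}^\dm=\del_\dn X^\dm$, they can be written as
\begin{equation}
\cD_\pm X^\dm=\pm\cF_{\pm\dm},\qquad
\cF_{\pm\dm}\equiv(V^{-1})_\dm{}^\dn
\big[F(e_\pm,\del_\dn)\mp\del_\dn X^I\cD_\pm X^I\big].
\label{Fam}
\end{equation}
Setting $\cF_{01}=F(e_0,e_1)$, we get
\begin{equation}
\tfrac12E(e_-,e_+)=-\tfrac12(\cD_\alpha X^I)^2+\cF_{01}
+\tfrac12\cF_{\alpha\dm}^2,
\end{equation}
which is their $\cL_1$. The scalar term in (\ref{Fam}) is part of the
definition of $\cF_{\alpha\dm}$ for $p=4$ in Ref.~\cite{MaYeh}, but it is
not displayed in Ref.~\cite{HoMa}. It has to be included, since by
(\ref{T1}) the T-duality of $F(e_\pm,\del_\dn)$ generates it for the new
scalar, through $\del_\dn\phi\,B^p_\pm=\mp\del_\dn\phi\,\cD_\pm\phi$.

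The vacuum breaks $SO(8)$ to the symmetry $SO(p-1)\times SO(9-p)$ of
Ref.~\cite{HoMa}. In the vacuum $\rho^\dm=\sigma\gamma^\dm\rho_0$ by
(\ref{c1}), so the linearized fermion equations imply the massless wave
equation in $p+1$ dimensions. For $p=4$, eq.~(\ref{Yuk}) consists of the two
structures $\{X^M,X^N,\psi\}$ and $F\wedge d\psi$ familiar from
Ref.~\cite{MaYeh}. Higher powers of $F$ enter $\delta\chi$ for $p\ge5$, and
$\cY$ for $p\ge6$.

\section{Seiberg-Witten Map and DBI Action}
\label{sec:SW}

We now derive (\ref{L}) from the conventional D-brane action. Throughout
this section we consider configurations connected to the vacuum, for which
$V$ and $E_\perp$ are invertible.

\subsection{Ordinary variables}

The terms of $\cL$ containing $B_\pm$ are $\frac12\cE(e_-,e_+)$, where
\begin{equation}
\cE_{AB}\equiv E_{AB}+i\delta_A^-\,\psi\del_B\psi+i\delta_B^+\,\chi\del_A\chi .
\end{equation}
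Eliminating $B_\pm$ replaces $\cE(e_-,e_+)$ by the component $\cS_{-+}$ of
the Schur complement
\begin{equation}
\cS_{\alpha\beta}\equiv\cE_{\alpha\beta}
-\cE_{\alpha\dm}(E_\perp^{-1})^{\dm\dn}\cE_{\dn\beta}.
\label{Schur}
\end{equation}
Consider an arbitrary change of coordinates $y\to z(x,y)$, which need not
preserve the volume. Under it, $\cS_{\alpha\beta}$ is a scalar, $\cY$ is a
density of weight one, and $\det E_\perp$ has weight two. In the new
coordinates the Lagrangian is
\begin{equation}
\cL_J=\frac J2\,\cS_{-+}-\frac1{2J}\det E_\perp+\cY,\qquad
J\equiv\det\frac{\del y}{\del z}.
\label{LJ}
\end{equation}

As in Refs.~\cite{Cornalba,Ishibashi,CFHT}, the Seiberg-Witten map is a
particular change of coordinates. We choose $z^\dm=X^\dm(x,y)$ and define
ordinary fields $\Phi_{\rm o}$ (for $\Phi=X^I,\psi,\chi$), $A_A$ and
$b_{\rm o}^\dm$ by
\begin{gather}
\Phi(x,y)=\Phi_{\rm o}(x,z),\qquad
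a_A(x,y)=A_A(x,z)+A_\dn(x,z)\,\del_Ab^\dn(x,y),\label{SW1}\\
b_{\rm o}^\dm(x,z)=\int_0^1dt\int d^ny\;b^\dm(x,y)\,
\delta^n\big(z-y-t\,b(x,y)\big).\label{SW2}
\end{gather}
The divergence of the integrand of (\ref{SW2}) is a total $t$-derivative,
and hence $J=1-\del_\dm b_{\rm o}^\dm$. A VPD only relabels $y$ at fixed
$z$, so it leaves $\Phi_{\rm o}$, $A_A$ and $J$ invariant. It shifts
$b_{\rm o}^\dm$ by a divergenceless vector, which is the Abelian gauge
transformation of a $(p-2)$-form. The $U(1)$ symmetry acts on $A_A$ in the
usual way. Thus (\ref{SW1})--(\ref{SW2}) is a Seiberg-Witten map to all
orders, and (\ref{LJ}) is the exact Lagrangian in ordinary variables.
Expanding the delta function gives
\begin{equation}
b_{\rm o}^\dm=\sum_{k\ge0}\frac{(-1)^k}{(k+1)!}
\del_{\dn_1}\cdots\del_{\dn_k}\big(b^{\dn_1}\cdots b^{\dn_k}b^\dm\big).
\end{equation}
The first correction here and in (\ref{SW1}) agrees with the $U(1)$ case of
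Ref.~\cite{MaSW}.

We claim that $J$ may be treated as an independent auxiliary field. Only two
properties of $\cL_J$ are needed for this:
\begin{enumerate}
\item[(i)] with $J$ a density, the action is invariant under all
transformations $y\to z(x,y)$;
\item[(ii)] $F_{01}$ appears only through the term $JF_{01}$.
\end{enumerate}
The VPD theory is obtained by fixing $J=1$. Take one of its solutions, and
let $R=\del\cL_J/\del J$. Apply (i) with an arbitrary vector $\kappa^\dm$ of
compact support, for which $\delta J=\del_\dm\kappa^\dm$. Since the other
fields are on shell, $\int R\,\del_\dm\kappa^\dm=0$, and $R$ depends only on
$x$. By (ii), a shift $a_\alpha\to a_\alpha+h_\alpha(x)$ changes the
Lagrangian with $J=1$ by a total derivative. It is thus a gauge symmetry of
the VPD theory. It changes $R$ by $\del_0h_1-\del_1h_0$, so we can use it to
set $R=0$, which is the equation of motion of $J$. Conversely, given a
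solution with independent $J>0$, we choose coordinates with $d^ny=J\,d^nz$,
for instance $y^2=\int J\,dz^2$ and $y^\dm=z^\dm$ otherwise. They are unique
up to a VPD, and in them the equations of the VPD theory hold. The two
theories therefore have the same local solutions up to gauge
transformations.

The equation of motion of $J$ gives $J^2=-\det E_\perp/\cS_{-+}$. Hence
(\ref{L}) is equivalent to
\begin{equation}
\cL_\infty=-\sqrt{-\cS_{-+}\det E_\perp}+\cY .
\label{Linf}
\end{equation}
In this description the vacuum has $J=1$ and $F_{01}=-\frac12$. The bosonic
part of (\ref{Linf}) is the flat space form of the nonrelativistic DBI
action \cite{GYY,ESY}.

By (ii), $J$ is the electric displacement, that is, the density of
fundamental strings dissolved in the brane. The coordinates $y^\dm$ label
these strings, and a VPD relabels them. A constant RR $(p-1)$-form adds a
multiple of $F_{01}$ to the Lagrangian. At fixed canonical electric flux, it
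therefore sets the mean value of $J$.

\subsection{Limit of the $\kappa$-symmetric action}

We use units $2\pi\alpha'=1$ and put $c^2=1/\varepsilon$. In the background
(\ref{limit}), the orthonormal target space coordinates are
$Z^m=(cx^0,cx^1,X^M)$, the NS-NS two-form is $c^2dx^0\wedge dx^1$, and the
tension is $1/(g^2c)$. Forms now live on the whole world-volume, and
differentials commute with spinors.

In terms of two Majorana-Weyl spinors $\theta_1,\theta_2$, with mostly plus
signature, the action of Refs.~\cite{CGNSW,BT,APS} in flat superspace is
\begin{equation}
\cL_{\rm D}=-\frac1c\sqrt{-\det\mathbb E}+\cW,\qquad
\mathbb E_{AB}=\Pi_A\cdot\Pi_B+\mathbb F_{AB}.
\label{LD}
\end{equation}
Here $\omega_j^m=i\bar\theta_j\Gamma^md\theta_j$ and
\begin{align}
\Pi^m&=dZ^m-\omega_1^m-\omega_2^m,\\
\mathbb F&=F+c^2dx^0\wedge dx^1-dZ_m\wedge(\omega_1^m-\omega_2^m)
-\omega_{1m}\wedge\omega_2^m .
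\end{align}
The Wess-Zumino density $\cW$ is the component of a $(p+1)$-form $W/c$, with
\begin{equation}
dW=-2i\big[d\bar\theta_2\wedge e^{\mathbb F}\wedge e^{\slashed\Pi}\wedge
d\theta_1\big]_{p+2}.
\label{dW}
\end{equation}
The overall sign of $W$ is a choice of orientation. We take the primitive
obtained by integrating along rays in $\theta$-space. The constant RR field
contributes only a total derivative.

A $\kappa$-transformation has arbitrary $\delta\theta_1$, and
$\delta\theta_2$ is proportional to
$[e^{\mathbb F}\wedge e^{\slashed\Pi}]_{p+1}\,\delta\theta_1$. In the vacuum
this matrix is $(\mathbb F_{01}+c^2\Gamma_{01})\Gamma_{2\cdots p}$ with
$|\mathbb F_{01}|<c^2$. It is invertible and commutes with $\Gamma_{01}$.
Near the vacuum we can therefore fix the $\kappa$-symmetry by
$\Gamma_{01}\theta_1=\theta_1$ and $\Gamma_{01}\theta_2=-\theta_2$. With
Pauli matrices $\tau_j$, take $\Gamma_0=i\tau_2\otimes1$,
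$\Gamma_1=\tau_1\otimes1$, $\Gamma_M=\tau_3\otimes\gamma_M$ and
$\bar\theta=\theta^T\Gamma_0$. The gauge condition is solved by
\begin{equation}
\theta_1=\frac1{2\sqrt c}\binom\psi0,\qquad
\theta_2=\frac1{2\sqrt c}\binom0\chi .
\end{equation}
The two spinors have equal ten-dimensional chirality exactly when $p$ is
odd. In this gauge
\begin{equation}
\omega_1^0=\omega_1^1=\frac i{4c}\psi d\psi,\qquad
\omega_2^0=-\omega_2^1=\frac i{4c}\chi d\chi,\qquad\omega_j^M=0 .
\end{equation}
Each $\omega_j$ points along a fixed null direction, so
\begin{align}
\mathbb E_{AB}&=\del_AZ\cdot\del_BZ+(F+c^2dx^0\wedge dx^1)_{AB}
-2\del_AZ\cdot\omega_{1B}-2\omega_{2A}\cdot\del_BZ
+2\omega_{2A}\cdot\omega_{1B}\nonumber\\
&=-4c^2\,\delta_A^+\delta_B^-+\cE_{AB}
+\frac1{4c^2}(\chi\del_A\chi)(\psi\del_B\psi).
\label{bigE}
\end{align}
Let $\mathbb E_\perp$ be the $n\times n$ block of $\mathbb E$, and let
$\mathbb S$ be the Schur complement, defined as in (\ref{Schur}). Then
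$\det\mathbb E=\det\mathbb E_\perp\det\mathbb S$ and
\begin{equation}
\mathbb S_{\alpha\beta}=-4c^2\delta_\alpha^+\delta_\beta^-
+\cS_{\alpha\beta}+O(c^{-2}).
\label{bigS}
\end{equation}
In the coordinates $(x^0,x^1)$ this gives
$\det\mathbb S=\frac14(\mathbb S_{++}\mathbb S_{--}
-\mathbb S_{+-}\mathbb S_{-+})=c^2\cS_{-+}+O(1)$. The first term of
(\ref{LD}) thus tends to the first term of (\ref{Linf}).

In (\ref{dW}), the spinors pick out the upper left block of
$e^{\slashed\Pi}$, which is $(1+\Pi^0\wedge\Pi^1)\wedge e^{d\Xs}$. Both
$\Pi^0\wedge\Pi^1$ and $\mathbb F-F$ are of the form
$c^2dx^0\wedge dx^1+\beta+O(c^{-2})$. In each case $\beta$ is a fermion
bilinear of order $c^0$, every term of which contains $dx^0$ or $dx^1$, so
that $dx^0\wedge dx^1\wedge\beta=0$. Therefore
\begin{equation}
e^{\mathbb F}\wedge(1+\Pi^0\wedge\Pi^1)\wedge e^{d\Xs}
=2c^2dx^0\wedge dx^1\wedge\Omega+O(1).
\end{equation}
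With $\bar\theta_2=(-\chi,0)/(2\sqrt c)$, we obtain
\begin{equation}
dW=ic\,dx^0\wedge dx^1\wedge d\chi\wedge\Omega_{n-1}\wedge d\psi+O(c^{-1}),
\end{equation}
and $\cW=\cY+O(c^{-2})$. We conclude that
$\cL_{\rm D}=\cL_\infty+O(c^{-2})$. The Lagrangian (\ref{L}), with the
Yukawa coefficient required by supersymmetry in Sec.~\ref{sec:lag}, is
equivalent to the scaling limit of the $\kappa$-symmetric action.

\subsection{Finite scaling parameter}

The VPD description also exists before the limit is taken. The density $\cW$
is linear in $F_{01}$, and its coefficient $w\equiv\del\cW/\del F_{01}$ is a
density of weight one. It is of order $c^{-2}$, because $\cY$ does not
contain $F_{01}$. Let $\mathbb S_{(\alpha\beta)}$ be the symmetric part of
$\mathbb S$, and let $f=\frac12(\mathbb S_{01}-\mathbb S_{10})$. Define
\begin{equation}
\cL_c=(1-w)f-\sqrt{(1-w)^2+c^{-2}\det\mathbb E_\perp}\,
\sqrt{-\det\mathbb S_{(\alpha\beta)}}+\cW .
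\label{Lc}
\end{equation}
This is $U(1)$-invariant and VPD-covariant. In general coordinates, $1-w$ is
replaced by $J-w$. Since $F_{01}$ enters $\mathbb S$ only through $f$, with
unit coefficient, properties (i) and (ii) both hold. We may again treat $J$
as independent.

Put $r=J-w$, $m^2=c^{-2}\det\mathbb E_\perp$ and
$t^2=-\det\mathbb S_{(\alpha\beta)}$. The extremum of $rf-t\sqrt{r^2+m^2}$
over $r$ is $-m\sqrt{t^2-f^2}$, and $t^2-f^2=-\det\mathbb S$. Eliminating
$J$ therefore gives exactly (\ref{LD}), for every value of $c$.

Finally, (\ref{bigS}) implies $t=c^2+O(1)$ and
$f-t=\frac12\cS_{-+}+O(c^{-2})$. Hence
\begin{equation}
\cL_c=\tfrac12\cS_{-+}-\tfrac12\det E_\perp+\cY+O(\varepsilon),
\end{equation}
whose leading term is (\ref{L}) with $B_\pm$ eliminated. Eq.~(\ref{Lc}) sums
all the corrections in $\varepsilon$ that the $\kappa$-symmetric action
contains.

\section{Conclusion and Outlook}
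\label{sec:concl}

We have obtained the supersymmetric action (\ref{L}) for a single D$p$-brane
in a large RR $(p-1)$-form background, in one form for all $2\le p\le9$. The
potential, the Yukawa coupling and the supersymmetry transformations are all
built from the form $\Omega=e^F\wedge e^{d\Xs}$. This accounts for the
combinatorial weights that Ho and Ma found from T-duality, since their sum
of squared brackets is the square of the matrix $\rho$ in the fermion
transformation law. The Seiberg-Witten map (\ref{SW1})--(\ref{SW2}) relates
the theory to the $\kappa$-symmetric action, both in the scaling limit and
away from it.

The equivalence in Sec.~\ref{sec:SW} is local and classical, and we have
dropped total derivatives. For compact $y$-space, one must also match the
total electric flux $\int J\,d^nz$, which is fixed in the VPD description.
We have not computed the Jacobian of the change of variables, which would be
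needed in the quantum theory.

The Lagrangian (\ref{Lc}) contains no corrections with higher derivatives.
For $p=3$, S-duality suggests that such corrections deform the Poisson
bracket into the Moyal bracket \cite{HoMa}. Their form for larger $p$
remains unknown, and supersymmetry now provides a test for any proposal.

It would also be interesting to treat several branes. Non-Abelian versions
of the bosonic action have been proposed in
Refs.~\cite{HoYeh,MaBracket}. Our proof of supersymmetry depends on the
fields only through (\ref{square}), (\ref{drho}) and (\ref{Drho}), so a
natural first step is to look for matrix-valued analogues of these
identities.

\begin{thebibliography}{99}
\small
\bibitem{Leigh} R.~G.~Leigh, Mod.\ Phys.\ Lett.\ A {\bf 4} (1989) 2767.
\bibitem{CGNSW} M.~Cederwall, A.~von Gussich, B.~E.~W.~Nilsson, P.~Sundell
and A.~Westerberg, ``The Dirichlet super-$p$-branes in ten-dimensional type
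IIA and IIB supergravity,'' hep-th/9611159.
\bibitem{BT} E.~Bergshoeff and P.~K.~Townsend, ``Super D-branes,''
hep-th/9611173.
\bibitem{APS} M.~Aganagic, C.~Popescu and J.~H.~Schwarz, ``Gauge-invariant
and gauge-fixed D-brane actions,'' hep-th/9612080.
\bibitem{ChuHo} C.-S.~Chu and P.-M.~Ho, ``Noncommutative open string and
D-brane,'' hep-th/9812219.
\bibitem{SW} N.~Seiberg and E.~Witten, ``String theory and noncommutative
geometry,'' hep-th/9908142.
\bibitem{M51} P.-M.~Ho and Y.~Matsuo, ``M5 from M2,'' arXiv:0804.3629.
\bibitem{M52} P.-M.~Ho, Y.~Imamura, Y.~Matsuo and S.~Shiba, ``M5-brane in
three-form flux and multiple M2-branes,'' arXiv:0805.2898.
\bibitem{HoYeh} P.-M.~Ho and C.-H.~Yeh, ``D-brane in R-R field background,''
arXiv:1101.4054.
\bibitem{HoMa} P.-M.~Ho and C.-T.~Ma, ``Effective action for D$p$-brane in
large RR $(p-1)$-form background,'' arXiv:1302.6919.
\bibitem{MaYeh} C.-T.~Ma and C.-H.~Yeh, ``Supersymmetry and BPS states on
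D4-brane in large $C$-field background,'' arXiv:1210.4191.
\bibitem{HoMatsuo} P.-M.~Ho and Y.~Matsuo, ``Nambu bracket and M-theory,''
arXiv:1603.09534.
\bibitem{MaSW} C.-T.~Ma, ``Seiberg-Witten map for D-branes in large R-R
field background,'' arXiv:2005.11481.
\bibitem{MaBracket} C.-T.~Ma, ``$(p-1)$-bracket for D$p$-branes in large R-R
field background,'' arXiv:2302.08649.
\bibitem{MaReview} C.-T.~Ma, ``Non-commutative geometry for D-branes in
large R-R field background,'' arXiv:2510.24998.
\bibitem{CFHT} C.-H.~Chen, K.~Furuuchi, P.-M.~Ho and T.~Takimi, ``More on
the Nambu-Poisson M5-brane theory: scaling limit, background independence
and an all order solution to the Seiberg-Witten map,'' arXiv:1006.5291.
\bibitem{SST} N.~Seiberg, L.~Susskind and N.~Toumbas, ``Strings in
background electric field, space/time noncommutativity and a new noncritical
string theory,'' hep-th/0005040.
\bibitem{GMMS} R.~Gopakumar, J.~Maldacena, S.~Minwalla and A.~Strominger,
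``S-duality and noncommutative gauge theory,'' hep-th/0005048.
\bibitem{GO} J.~Gomis and H.~Ooguri, ``Non-relativistic closed string
theory,'' hep-th/0009181.
\bibitem{GYY} J.~Gomis, Z.~Yan and M.~Yu, ``Nonrelativistic open string and
Yang-Mills theory,'' arXiv:2007.01886.
\bibitem{ESY} S.~Ebert, H.-Y.~Sun and Z.~Yan, ``Dual D-brane actions in
nonrelativistic string theory,'' arXiv:2112.09316.
\bibitem{GPRV} J.~Gomis, F.~Passerini, T.~Ramirez and A.~Van Proeyen, ``Non
relativistic D$p$ branes,'' hep-th/0507135.
\bibitem{BSTT} E.~Bergshoeff, E.~Sezgin, Y.~Tanii and P.~K.~Townsend,
``Super $p$-branes as gauge theories of volume preserving diffeomorphisms,''
Annals Phys.\ {\bf 199} (1990) 340.
\bibitem{MMMM} R.~Manvelyan et al., ``Light-cone formulation of super
D2-brane,'' hep-th/9809118.
\bibitem{BandosT} I.~A.~Bandos and P.~K.~Townsend, ``Light-cone M5 and
multiple M2-branes,'' arXiv:0806.4777.
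\bibitem{GHY} G.~W.~Gibbons, K.~Hori and P.~Yi, ``String fluid from unstable
D-branes,'' hep-th/0009061.
\bibitem{GSW} M.~B.~Green, J.~H.~Schwarz and E.~Witten, {\it Superstring
Theory}, Vol.~1, Cambridge University Press (1987).
\bibitem{Cornalba} L.~Cornalba, ``D-brane physics and noncommutative
Yang-Mills theory,'' hep-th/9909081.
\bibitem{Ishibashi} N.~Ishibashi, ``A relation between commutative and
noncommutative descriptions of D-branes,'' hep-th/9909176.
\end{thebibliography}

\end{document}
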